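\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mE}{\mathsf E}
\newcommand{\mS}{\mathsf S}
\newcommand{\mD}{\mathsf D}
\newcommand{\mC}{\mathsf C}

\title[On palindromic prefixes and uniform approximation]
{On palindromic prefixes and uniform approximation to a real number and its square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hl_2(\xi)$ be the uniform exponent of simultaneous rational approximation to a real
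number $\xi$ and its square, and let $\beta_0(\xi)$ be the exponent introduced by Fischler in
his study of continued fractions with many palindromic prefixes. Fischler asked whether
$\beta_0(\xi)<2$ implies $\hl_2(\xi)=1/\beta_0(\xi)$. We show that it does not, by means of an
explicit continued fraction with $\beta_0(\xi)=9/5$. Furthermore, every pair $(\beta',\beta)$
with $1.99\le\beta'\le\beta<2$ is of the form $(1/\hl_2(\xi),\beta_0(\xi))$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\gamma=(1+\sqrt5)/2$ is the golden ratio and $\|\bx\|$ is the largest
absolute value of the coordinates of a vector $\bx$. Let $\xi$ be a real number. For
$\bx=(x_0,x_1,x_2)$ in $\Z^3$, put
$$
L(\bx)=\max\{|x_0\xi-x_1|,\ |x_0\xi^2-x_2|\}.
$$
The uniform exponent $\hl_2(\xi)$ is the supremum of the real numbers $\lambda$ such that
$$
0<\|\bx\|\le X,\qquad L(\bx)\le X^{-\lambda}
$$
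has a solution in $\Z^3$ for every large $X$. It is at least $1$ when $\xi$ is rational or
quadratic. For all other $\xi$ we have
$$
1/2\le\hl_2(\xi)\le 1/\gamma,
$$
by Dirichlet's theorem and a result of Davenport and Schmidt \cite{DS}. The Subspace Theorem
gives $\hl_2(\xi)=1/2$ when $\xi$ is algebraic of degree at least three; see \cite{Sch}.

Roy \cite{Roy04} discovered that the upper bound is attained when the partial quotients of
$\xi$ form a Fibonacci word. Each palindromic prefix of this word yields a point $\bx$ with
$L(\bx)\ll\|\bx\|^{-1}$, and there are many such prefixes. Bugeaud and Laurent \cite{BL} then
computed $\hl_2$ for all characteristic Sturmian continued fractions. Further families were
constructed in \cite{Roy07,Po20}. To measure what the approximations of this very high quality
achieve on their own, Fischler \cite{Fi04,Fi07} introduced the following exponent.

\begin{definition}
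For $0\le\mu<1$, let $\hl(\mu,\xi)$ be the supremum of the real numbers $\lambda$ such that
$$
0<\|\bx\|\le X,\qquad L(\bx)\le\min\{X^{-\lambda},\|\bx\|^{-\mu}\}
$$
has a solution in $\Z^3$ for every large $X$. Set
$$
\beta_0(\xi)=\lim_{\mu\to1^-}\frac1{\hl(\mu,\xi)},
$$
with $\beta_0(\xi)=+\infty$ if, for some $\mu$, no positive $\lambda$ is admissible.
\end{definition}

The inequality
\begin{equation}\label{trivial}
1/\hl_2(\xi)\le\beta_0(\xi)
\end{equation}
is immediate. Fischler \cite{Fi06,Fi07} described the values of $\beta_0$ in $(1,2)$ in purely
combinatorial terms, through the growth of the lengths of the palindromic prefixes of infinite
words. He raised the following question in \cite{Fi07}; it is posed again in the introduction of
\cite{Po21}.

\begin{problem}\label{prob}
Let $\xi$ be a real number which is neither rational nor quadratic. Does $\beta_0(\xi)<2$
imply $\hl_2(\xi)=1/\beta_0(\xi)$?
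\end{problem}

The best result we know of is due to Po\"els \cite{Po21}. Proving a claim made in \cite{Fi04},
he showed that the answer is positive when $\beta_0(\xi)<\sqrt3$. In that range the good
approximations follow a Sturmian pattern. Our first theorem solves Problem \ref{prob} in the
negative.

\begin{theorem}\label{main}
There is a transcendental number $\xi$, given by an explicit continued fraction with partial
quotients $1$ and $2$, such that
$$
\beta_0(\xi)=\frac95\quad\hbox{and}\quad\hl_2(\xi)=\frac{59+\sqrt5}{110}>\frac59 .
$$
\end{theorem}

The proof rests on a precise description of the good approximations to a continued fraction with
many palindromic prefixes; see Theorem \ref{formula}. The points attached to two consecutive
palindromes generate a subgroup of finite index in the group of integer points of their plane.
This index has no influence on $\beta_0$, but it enters the formula for $\hl_2$. A simple
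congruence (Lemma \ref{congr}) allows us to make it large exactly where the palindromes are
farthest apart.

Our second theorem shows that, near $2$, the two exponents satisfy no relation besides
\eqref{trivial}.

\begin{theorem}\label{joint}
Let $\beta$ and $\beta'$ be real numbers with $1.99\le\beta'\le\beta<2$. There is a
transcendental number $\xi$, with partial quotients $1$ and $2$, such that
$$
\beta_0(\xi)=\beta\quad\hbox{and}\quad\hl_2(\xi)=1/\beta'.
$$
\end{theorem}

No effort has been made to optimise the constant $1.99$. We do not know whether \eqref{trivial}
can be strict when $\sqrt3\le\beta_0(\xi)<9/5$.

The continued fractions we use, and their basic properties, are presented in Section 2. We
compute their exponents and deduce Theorem \ref{main} in Section 3. The last section is devoted to
Theorem \ref{joint}.

\section{Auxiliary results}

As in \cite{Roy04}, we identify $\bx=(x_0,x_1,x_2)$ with the symmetric matrix
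$\bigl(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\bigr)$. We write $\bx\wedge\by$ for
the vector product, and we set
$$
\langle\bx,\by\rangle=x_0y_2+x_2y_0-2x_1y_1,\qquad
\bx*\by=\langle\bx,\by\rangle\,\bx-\by .
$$
Suppose that $\det\bx=\det\by=1$, that is, $\langle\bx,\bx\rangle=\langle\by,\by\rangle=2$. Then
$\langle\bx,\by\rangle$ is the trace of $\bx\by^{-1}$, and the Cayley--Hamilton theorem gives
$\bx*\by=\bx\by^{-1}\bx$. This is a special case of Roy's bracket \cite{Roy04}. We use freely the
rules
$$
\bx*(\bx*\by)=\by,\qquad(-\bx)*\by=\bx*\by,\qquad\bx\wedge(\bx*\by)=-\bx\wedge\by .
$$
The {\it content} of a non-zero integer vector is the greatest common divisor of its coordinates.

\begin{lemma}\label{congr}
Let $\bx,\by,\bz$ be integer points of determinant $1$. Then
$$
(\by*\bx)*\bz\equiv\bx*\bz\pmod{\langle\bx,\by\rangle}.
$$
\end{lemma}

\begin{proof}
We have $\by*\bx\equiv-\bx$ modulo $\langle\bx,\by\rangle$, and $(-\bx)*\bz=\bx*\bz$.
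\end{proof}

The following way of producing palindromes is taken from \cite{Fi06,Fi07}. Let $\psi$ be an
integer-valued function with $0\le\psi(i)<i$ for $i\ge2$. Let $\pi_0$ be the empty word,
$\pi_1=11$ and $\pi_2=112211$. For $i\ge2$, write $\pi_i=\pi_{\psi(i)}w$ and put
$\pi_{i+1}=\pi_iw$. By induction, $\pi_{i+1}=\widetilde w\,\pi_{\psi(i)}w$, where $\widetilde w$
is the mirror image of $w$. Thus the $\pi_i$ are palindromes of even length, each a proper prefix
of the next. They converge to an infinite word $a_1a_2\ldots$ over $\{1,2\}$, and we put
$$
\xi=\xi_\psi=[0;a_1,a_2,\ldots].
$$
Let $\Phi$ be the morphism from words to matrices which sends a letter $a$ to
$\bigl(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\bigr)$. The matrices $\bx_i=\Phi(\pi_i)$ are
symmetric, of determinant $1$, hence of content $1$. They satisfy
$$
\bx_0=(1,0,1),\quad\bx_1=(2,1,1),\quad\bx_2=(29,17,10),\quad
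\bx_{i+1}=\bx_i*\bx_{\psi(i)}\quad(i\ge2).
$$
We denote by $g_i$ the content of $\bx_i\wedge\bx_{i+1}=\bx_{\psi(i)}\wedge\bx_i$, and we put
$$
X_i=\|\bx_i\|,\qquad h_i=\log X_i,\qquad\Delta_i=|\det(\bx_{i-2},\bx_{i-1},\bx_i)|.
$$
Observe that $\Delta_2=2$, that $\Delta_{i+1}=|\det(\bx_{\psi(i)},\bx_{i-1},\bx_i)|$, and that
$g_i$ divides $\Delta_{i+1}$.

Unless otherwise stated, the constants implied by $\ll$, $\asymp$ and $O$ are absolute. We recall
the classical estimates (see \cite{DS,Roy04})
\begin{equation}\label{basic}
\begin{gathered}
|\det\bx|\ll\|\bx\|L(\bx),\qquad\|\bx\wedge\by\|\ll\|\bx\|L(\by)+\|\by\|L(\bx),\\
|\det(\bx,\by,\bz)|\ll\|\bx\|L(\by)L(\bz)+\|\by\|L(\bx)L(\bz)+\|\bz\|L(\bx)L(\by).
\end{gathered}
\end{equation}
They follow on writing each point $\bx$ as $x_0(1,\xi,\xi^2)+O(L(\bx))$.

\begin{lemma}\label{sizes}
With the above notation, the following assertions hold.\\
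(1) We have $L(\bx_i)\ll X_i^{-1}$, and $L(\bx)\gg\|\bx\|^{-1}$ for every non-zero $\bx$ in
$\Z^3$.\\
(2) For $j<i$, we have $\langle\bx_j,\bx_i\rangle\ge3$ and
$\langle\bx_j,\bx_i\rangle\asymp X_i/X_j$.\\
(3) For $i\ge2$, we have
$$
h_{i+1}=2h_i-h_{\psi(i)}+O(1),\qquad
\|\bx_i\wedge\bx_{i+1}\|\asymp\frac{X_{i+1}}{X_i},\qquad
\Delta_i\ll\frac{X_i}{X_{i-1}X_{i-2}}.
$$
\end{lemma}

\begin{proof}
Let $p_n/q_n$ be the convergents to $\xi$. If $\pi_i$ has length $n$, then
$\bx_i=(q_n,p_n,p_{n-1})$ and $p_n=q_{n-1}$. Both $|q_n\xi-p_n|$ and $|q_{n-1}\xi-p_{n-1}|$ are at
most $1/q_n$, whence $L(\bx_i)\le2/X_i$. The lower bound in (1) follows from \eqref{basic} if
$\det\bx\ne0$. Otherwise $\bx$ is an integer multiple of a point $(q^2,qp,p^2)$, and $L(\bx)\gg1$
since the partial quotients of $\xi$ are at most $2$.

Let $K(w)$ be the upper left entry of $\Phi(w)$, which is its largest entry. We have
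$K(v)K(w)\le K(vw)\le2K(v)K(w)$. This gives the first estimate in (3). It also gives (2), because
$\langle\bx_j,\bx_i\rangle$ is the trace of $\Phi(w)$, where $\pi_i=\pi_jw$ and $w$ has length at
least $2$. The upper bounds for $\|\bx_i\wedge\bx_{i+1}\|$ and $\Delta_i$ follow from (1) and
\eqref{basic}. Finally, if $\bx_i\wedge\bx_{i+1}=(z_0,z_1,z_2)$, then
$z_1^2-4z_0z_2=\langle\bx_i,\bx_{i+1}\rangle^2-4$, and (2) yields the remaining lower bound.
\end{proof}

The choice $\psi(i)=i-2$ corresponds to the Fibonacci word. The next lemma says that a long run
of such steps makes the past negligible.

\begin{lemma}\label{fibo}
Assume that $\Delta_p\ne0$ and that $\psi(i)=i-2$ for $p\le i<n$. Then $\Delta_n=\Delta_p$.
Moreover, as $n-p$ tends to infinity, we have, uniformly in $p$ and $\psi$,
$$
\frac{h_n}{h_{n-1}}\to\gamma,\qquad\frac{h_{n-1}}{h_{n-2}}\to\gamma,\qquad
\frac{\log\Delta_n}{h_n}\to0 .
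$$
\end{lemma}

\begin{proof}
The first assertion follows from the formula for $\Delta_{i+1}$ given above. Put
$e_i=h_i-h_{i-1}-h_{i-2}$. By Lemma \ref{sizes} (3), there is an absolute constant $\kappa>0$ such
that $e_i\ge\log\Delta_i-\kappa\ge-\kappa$ for $p\le i\le n$. Also $e_{i+1}=e_i+O(1)$ for
$p\le i<n$, so that $e_i=O(h_p+i-p)$.

Since $\pi_i$ has length at least $2i$, we may increase $p$ by a bounded amount and assume that
$h_{p-1}\ge2\kappa$. From $h_i-\kappa\ge(h_{i-1}-\kappa)+(h_{i-2}-\kappa)$ we get
$h_i\gg\gamma^{i-p}h_p$. Hence $e_i/h_{i-1}$ tends to $0$ as $i-p$ tends to infinity, which proves
the last limit. The other two follow from
$$
\frac{h_i}{h_{i-1}}=1+\frac{h_{i-2}}{h_{i-1}}+\frac{e_i}{h_{i-1}},
$$
because the iterates of $t\mapsto1+1/t$ converge to $\gamma$ uniformly on $[1,+\infty)$.
\end{proof}

\section{Simultaneous approximation to palindromic continued fractions}

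We call $\psi$ {\it regular} if, for every $i\ge2$, we have $\psi(i)=i-1$ or $\Delta_{i+1}\ne0$.
To the step $i$, which produces $\bx_{i+1}$, we attach the two numbers
$$
\rho_i=\frac{h_{i+1}}{h_i},\qquad\rho'_i=\frac{h_{i+1}-\log g_i}{h_i}\le\rho_i .
$$
By Lemma \ref{sizes} (3), we have $\rho_i=2-h_{\psi(i)}/h_i+o(1)$. In particular,
\begin{equation}\label{short}
\rho_i\le2-2^{\psi(i)-i}+o(1)\quad\hbox{if $i-\psi(i)\le3$}.
\end{equation}
In the next theorem, the formula for $\beta_0$ is essentially due to Fischler \cite{Fi07}. We
include a short proof of the form that we need.

\begin{theorem}\label{formula}
Let $\psi$ be regular. Put $\beta=\limsup\rho_i$ and $\beta'=\limsup\rho'_i$, and assume that
$3/2<\beta'\le\beta<2$. Then $\xi=\xi_\psi$ is transcendental and
$$
\beta_0(\xi)=\beta,\qquad\hl_2(\xi)=1/\beta'.
$$
\end{theorem}

\begin{proof}
Put $Y_i=X_{i+1}/g_i$ and $\bz_i=g_i^{-1}\,\bx_i\wedge\bx_{i+1}$, so that
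$\|\bz_i\|\asymp Y_i/X_i$. Let $\Gamma_i$ be the group of integer points orthogonal to $\bz_i$.
It contains $\Z\bx_i+\Z\bx_{i+1}$ with index $g_i$, and the vector product of two of its elements
is an integer multiple of $\bz_i$.

We first show that $\hl_2(\xi)\ge1/\beta'$. Let $0<\lambda<1/\beta'$, so that
$X_i\ge Y_i^\lambda$ for large $i$. Let $X$ be large, with $X_i\le X<X_{i+1}$. If $X\le Y_i$, then
$L(\bx_i)\ll X^{-\lambda}$. If $X>Y_i$, Minkowski's theorem provides a non-zero point
$\bx=u\bx_i+v\bx_{i+1}$ of $\Gamma_i$ with $|u|\le Y_i/X$ and $|v|\le X/X_{i+1}$, since the product
of these bounds is $1/g_i$. It satisfies $\|\bx\|\le2X$ and
$$
L(\bx)\ll\frac{Y_i}{XX_i}+\frac1{X_{i+1}}\le\frac{Y_i^{1-\lambda}}X+\frac1X\ll X^{-\lambda}.
$$
This proves the lower bound.

For the converse, suppose that $1/2<\lambda<\hl_2(\xi)$. Let $i$ run through a sequence along which
$\rho'_i$ tends to $\beta'$. Then $X_i^{3/2}\le Y_i\ll X_i^2$ for large $i$. Let $\eta$ be a small
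positive constant, and choose $\bx\ne0$ in $\Z^3$ with $\|\bx\|\le\eta Y_i$ and
$L(\bx)\le(\eta Y_i)^{-\lambda}$. By \eqref{basic},
$$
|\bz_i\cdot\bx|=\frac{|\det(\bx,\bx_i,\bx_{i+1})|}{g_i}\ll\frac1{X_i}+\frac{Y_iL(\bx)}{X_i}.
$$
The right-hand side tends to $0$, so $\bx$ lies in $\Gamma_i$ when $i$ is large. Furthermore,
$$
\|\bx\wedge\bx_i\|\ll\eta\frac{Y_i}{X_i}+X_iL(\bx)=(\eta+o(1))\frac{Y_i}{X_i},
$$
because $X_iL(\bx)=o(X_i^{1/4})$ and $Y_i/X_i\ge X_i^{1/2}$. If $\eta$ is small enough, this
forces $\|\bx\wedge\bx_i\|<\|\bz_i\|$. Thus $\bx$ is an integer multiple of $\bx_i$, and
$L(\bx)\ge L(\bx_i)\gg X_i^{-1}$. It follows that $\lambda\le1/\beta'$. We have proved that
$\hl_2(\xi)=1/\beta'$. Since this number lies in $(1/2,1)$, the facts recalled in the introduction
show that $\xi$ is transcendental.

We turn to $\beta_0$. The points $\bx_i$ show that $\hl(\mu,\xi)\ge1/\beta$ for every $\mu<1$. Fix
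$\mu<1$ with $4(1-\mu)<2-\beta$, and let $i$ run through a sequence along which $\rho_i$ tends to
$\beta$. By \eqref{short}, we have $\psi(i)\ne i-1$ for large $i$. Hence $g_i\le\Delta_{i+1}$, and
Lemma \ref{sizes} (3) gives
\begin{equation}\label{height}
\|\bz_i\|\gg X_{i-1}\gg X_i^{1/2}.
\end{equation}
Let $\bx$ be a non-zero integer point of norm $Z<X_{i+1}$ with $L(\bx)\le Z^{-\mu}$. We claim that
$L(\bx)\gg X_i^{-1}$ when $i$ is large. This implies $\hl(\mu,\xi)\le1/\beta$ and completes the
proof.

By Lemma \ref{sizes} (1), the claim holds if $Z\le X_i$ or if $\bx$ is a multiple of $\bx_i$.
Suppose that neither is the case. Then
$$
|\det(\bx_i,\bx,\bx_{i+1})|\ll X_{i+1}X_i^{-1-\mu}=o(1),
$$
so $\bx$ lies in $\Gamma_i$. It is proportional neither to $\bx_i$ nor to $\bx_{i+1}$. Therefore
$$
\|\bz_i\|^2\le\|\bx\wedge\bx_i\|\cdot\|\bx\wedge\bx_{i+1}\|
\ll\frac{Z^{2-\mu}}{X_i}\cdot\frac{X_{i+1}}{Z^\mu}\le X_i^{\beta-1+4(1-\mu)+o(1)}.
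$$
By our choice of $\mu$, this contradicts \eqref{height}.
\end{proof}

\medskip

\noindent{\it Proof of Theorem \ref{main}.}

\medskip

We take $\psi(i)=i-2$, except that, for every perfect square $n\ge9$, the six values
$\psi(n),\ldots,\psi(n+5)$ are those in the second row of the following table.
$$
\begin{array}{c|cccccc}
i&n&n+1&n+2&n+3&n+4&n+5\\ \hline
\psi(i)&n-1&n&n-2&n+1&n&n+2\\
\lim h_{i+1}/h_{n-2}&\gamma+2&\gamma+3&2\gamma+5&3\gamma+8&5\gamma+15&9\gamma+27\\
\lim\rho_i&1.38\ldots&1.27\ldots&1.78\ldots&1.56\ldots&1.796\ldots&9/5
\end{array}
$$

Let us check that $\psi$ is regular. Let $n\ge9$ be a square with $\Delta_n\ne0$. Since
$\bx_{n+1}\wedge\bx_{n+2}=\bx_{n-1}\wedge\bx_n$, we have $\Delta_{n+3}=\Delta_n$, and then
$\Delta_{n+4}=\Delta_n$. Put $f=\langle\bx_{n+1},\bx_{n+2}\rangle$ and
$g=\langle\bx_{n+1},\bx_{n+3}\rangle$. The relations
$$
\bx_n=f\bx_{n+1}-\bx_{n+2},\qquad\bx_{n+4}=g\bx_{n+3}-\bx_{n+1},\qquad
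\bx_{n+4}\wedge\bx_{n+5}=\bx_n\wedge\bx_{n+4}
$$
give
\begin{align*}
\Delta_{n+5}&=|\det(\bx_n,\bx_{n+3},\bx_{n+4})|=\Delta_n,\\
\Delta_{n+6}&=|\det(\bx_{n+2},\bx_n,\bx_{n+4})|=fg\Delta_n\ne0.
\end{align*}
As $\Delta_2\ne0$, regularity follows by induction from the first assertion of Lemma \ref{fibo}.

Now let $n$ tend to infinity through the squares. By Lemma \ref{fibo}, the triple
$(h_{n-2},h_{n-1},h_n)/h_{n-2}$ tends to $(1,\gamma,\gamma+1)$. The last two rows of the table
then follow from Lemma \ref{sizes} (3). At all the steps not in the table we have
$\rho_i\le7/4+o(1)$, by \eqref{short}. Consequently, $\limsup\rho_i=9/5$.

By Lemma \ref{congr},
$$
\bx_{n+5}=(\bx_{n+3}*\bx_{n+1})*\bx_n\equiv\bx_{n+1}*\bx_n=\bx_{n+2}\pmod g .
$$
Since $\psi(n+5)=n+2$, it follows that $g$ divides $g_{n+5}$. By Lemma \ref{sizes} (2),
$$
\log g=h_{n+3}-h_{n+1}+O(1)=(\gamma+3+o(1))h_{n-2}.
$$
Hence $\rho'_{n+5}\le8/5+o(1)$. On the other hand, $g_{n+4}$ divides $\Delta_{n+5}=\Delta_n$, so
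that $\rho'_{n+4}=\rho_{n+4}+o(1)$ by Lemma \ref{fibo}. We conclude that
$$
\limsup_{i\to+\infty}\rho'_i=\frac{5\gamma+15}{3\gamma+8}=\frac{110}{59+\sqrt5},
$$
and it only remains to apply Theorem \ref{formula}.\qed

\section{Continued fractions with prescribed exponents}

For Theorem \ref{joint} we build $\psi$ from four {\it moves}, which act on triples by
\begin{gather*}
\mE(a,b,c)=(a,\,c,\,c*b),\qquad\mS(a,b,c)=(b,\,c,\,c*a),\\
\mD(a,b,c)=(b,\,c*b,\,(c*b)*a),\qquad\mC(a,b,c)=(a,\,c_3,\,c_4),
\end{gather*}
where
$$
c_1=c*a,\qquad c_2=c_1*b,\qquad c_3=c_2*c,\qquad c_4=c_3*c_1 .
$$
A word in these moves is executed from left to right.

Suppose that $\bx_0,\ldots,\bx_i$ have been constructed. A {\it state} is a linearly independent
triple $(\bx_j,\bx_{i-1},\bx_i)$ with $j\le i-2$. Applying a move to it extends $\psi$ by one or
several steps. The new values $\psi(i),\psi(i+1),\ldots$ are
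$$
i-1\ \hbox{ for }\mE;\qquad j\ \hbox{ for }\mS;\qquad i-1,\,j\ \hbox{ for }\mD;\qquad
j,\,i-1,\,i,\,i+1\ \hbox{ for }\mC .
$$
Up to sign, $\mE$ and $\mS$ preserve $\det(a,b,c)$, while $\mD$ multiplies it by
$\langle b,c\rangle$. The move $\mC$ multiplies it by $\pm\langle a,c\rangle\langle c,c_2\rangle$,
since
$$
\det(a,c_3,c_4)=-\det(a,c_3,c_1)=-\langle a,c\rangle\langle c,c_2\rangle\det(c,c_2,c_1).
$$
By Lemma \ref{sizes} (2), moves therefore transform states into states. At each step with
$\psi(i)\ne i-1$, the triple $(\bx_{\psi(i)},\bx_{i-1},\bx_i)$ is a state. Thus every infinite
word of moves, started at $(\bx_0,\bx_1,\bx_2)$, defines a regular function $\psi$.

We also let the moves act on triples of real numbers, with $c*a=2c-a$. Executing a finite word on
$(1,\gamma,\gamma^2)$ extends this triple to an increasing sequence, by one term at each step.
The quotient of the new term by the preceding one is called the {\it model ratio} of the step.
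By Lemmas \ref{sizes} and \ref{fibo}, if the word is executed on a state immediately after
$\mS^\ell$, then the value of $\rho_i$ at each of its steps tends to the model ratio as $\ell$
tends to infinity.

\begin{lemma}\label{tune}
Let $1.99\le\beta<2$ and $\eps>0$. There are words $U,V$ in the moves $\mE,\mS,\mD$ and an integer
$k\ge1$ with the following properties.\\
(1) The model ratio of the last step of $U\mS$, and that of the last step of $V\mC^k\mS$, differ
from $\beta$ by at most $\eps$.\\
(2) The model ratios of the steps of $U$, of the steps of $V$, and of the step which follows $V$
in $V\mC^k\mS$, are less than $1.99$.
\end{lemma}

\begin{proof}
For real numbers $p,q$, consider the linear form
$$
\Lambda_{p,q}(a,b,c)=a+p(b-a)-(1-q)(c-b).
$$
Let $\mD_r$ be the map given by the word $\mE^r\mD$. A direct computation shows that
\begin{equation}\label{pull}
\Lambda_{p,q}\circ\mE=\Lambda_{p,\,p+q},\qquad
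\Lambda_{p,q}\circ\mS=\Lambda_{q,\,p+q},\qquad
\Lambda_{p,q}\circ\mD_r=\Lambda_{q,\,2p+(r+2)q-1}.
\end{equation}
We call $\mS,\mD_0,\ldots,\mD_{16}$ the {\it blocks}, and we put $R=[0,0.26]^2$. We claim that, if
$(p,q)$ lies in $R$, then composing $\Lambda_{p,q}$ with one or three suitable blocks gives a form
whose parameters again lie in $R$.

If $p+q\le0.26$, use $\mS$.

If $p+q>0.26$ and $q\ge0.03$, use $\mD_r$, where $r$ is the least non-negative integer with
$2p+(r+2)q\ge1$. Then $r\le16$. The new second parameter lies in $[0,q)$, by the minimality of $r$
and because $2p+q<1$.

If $p+q>0.26$ and $q<0.03$, compose first with $\mS$ and then with $\mD_2$. The parameters become
$$
p'=p+q\in(0.26,0.29),\qquad q'=2q+4p'-1\in(0.04,0.22).
$$
Since $p'+q'>0.26$, $q'\ge0.03$ and $2p'+q'<1$, the preceding rule applies to $(p',q')$. It leads
to a point of $[0,q']^2\subset R$. The claim is proved.

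Put $N=1/(2-\beta)\ge100$. The move $\mC$ keeps $a$ and replaces $A=c-b$ and $B=c-a$ by $2A+3B$
and $4A+8B$. Hence, for $k\ge0$, the last entry $c^{(k)}$ of $\mC^k(a,b,c)$ satisfies
$$
c^{(k)}-a=u_k(c-b)+v_k(c-a),
$$
where $(u_0,v_0)=(0,1)$ and $(u_{k+1},v_{k+1})=(2u_k+4v_k,\,3u_k+8v_k)$. We have
$0\le u_k\le2v_k/3$ and $8v_k\le v_{k+1}\le10v_k$. Set $\theta=v_k/(N-1)$. To construct $U$, we take
$k=0$. To construct $V$, we take the largest $k$ with $\theta\le0.13$; then $k\ge1$, since
$v_1=8$, and $\theta>0.013$. In both cases,
$$
\frac{Na-c^{(k)}}{N-1}=\Lambda_{-\theta,\,q}(a,b,c),\quad\hbox{with}\quad
q=1-\frac{u_k+v_k}{N-1}\ge\theta .
$$
Choose $s\ge0$ such that $\theta\le q-s\theta<2\theta$. By \eqref{pull}, the parameters of
$\Lambda_{-\theta,q}\circ\mE^s\circ\mS$ lie in $R$.

By the claim, there are products $W$ of arbitrarily many blocks such that the image $(a,b,c)$ of
$(1,\gamma,\gamma^2)$ under the word $W\mS\mE^s$ satisfies
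$$
\frac{Na-c^{(k)}}{N-1}=\Lambda_{p^*,q^*}(1,\gamma,\gamma^2)=p^*(\gamma-1)+q^*\in[0,1),
$$
for some $(p^*,q^*)$ in $R$. Since $a$ tends to infinity with the number of blocks, the ratio
$2-a/c^{(k)}$ tends to $2-1/N=\beta$. We take $W\mS\mE^s$, with $W$ long enough, as $U$ or $V$.
This gives (1).

It remains to check (2). All model ratios are less than $2$, and those of the moves $\mE$ are
therefore at most $3/2$. The initial triple, and every triple produced by $\mS$ or $\mD$, satisfies
$b\le3a$ and $c\le2b$. Starting from such a triple, the last step of a block has model ratio
$2-a/c'$, where $c'\le c+17(c-b)\le57a$, and its other steps have model ratio at most $3/2$.
Finally, the triple $(a,b,c)$ produced by $V$ satisfies $v_k(c-a)\le c^{(k)}-a\le(N-1)a$. Thus
$c\le(1+1/\theta)a<78a$, and the next model ratio is less than $2-1/78$.
\end{proof}

We also need to know that the moves $\mE,\mS,\mD$ do not create a large content by accident.

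\begin{lemma}\label{gcd}
Let $U$ be a word in $\mE,\mS,\mD$. There is a number $\Delta(U)$ with the following property. Fix
a state $(\bx_{p-2},\bx_{p-1},\bx_p)$ with $\Delta_p>\Delta(U)$, and execute $\mS^\ell U\mS$ on it.
If $i$ denotes the last step, then $(\log g_i)/h_i$ tends to $0$ as $\ell$ tends to infinity.
\end{lemma}

\begin{proof}
We call $(\langle b,c\rangle,\langle a,c\rangle,\langle a,b\rangle)$ the {\it type} of a triple
$(a,b,c)$. For $\bt=(t_1,t_2,t_3)$ in $\mathbb C^3$, equip $\mathbb C^3$ with the symmetric
bilinear form for which the canonical basis has type $\bt$ and each basis vector $e$ satisfies
$\langle e,e\rangle=2$. Define $*$ and the moves by the same formulas as for $\Z^3$. If $U$ sends
the canonical basis to $(a_U,b_U,c_U)$, then the coordinates $F_1,F_2,F_3$ of $a_U\wedge c_U$ lie in
$\Z[\bt]$. Let $\mathcal Z\subset\mathbb C^3$ be the set of their common zeros.

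We first show that $\dim\mathcal Z\le1$. Let $\bt$ be in $\mathcal Z$. Since $(a_U,b_U,c_U)$ is
linearly dependent, some move $\mD$ of $U$ is applied to an independent triple $(a,b,c)$ with
$\langle b,c\rangle=0$. Put $\tau=\langle a,b\rangle$, $y_{-1}=a$, $y_0=b$ and
$y_{m+1}=\tau y_m-y_{m-1}$. The usual identities for Chebyshev polynomials give, for $l\le m$,
$$
y_m*y_l=y_{2m-l},\qquad y_l\wedge y_m=P_{m-l}(\tau)\,a\wedge b,
$$
where $P_0=0$, $P_1=1$ and $P_{m+1}(\tau)=\tau P_m(\tau)-P_{m-1}(\tau)$. Now
$\mD(a,b,c)=(y_0,-y_0,y_1)$. By induction, every later triple has the form
$(\pm y_j,\pm y_l,\pm y_m)$ with $j\le l<m$. The indices depend only on $U$ and on the position of
this move $\mD$. Hence $a_U\wedge c_U=0$ forces $\tau$ to be a root of one of finitely many
non-zero polynomials. So the type of $(a,b,c)$ lies in a fixed finite union of lines.

This type is a polynomial function of $\bt$, and it determines $\bt$ up to finitely many
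possibilities. Indeed, $\mE$ and $\mS$ are invertible. An earlier move $\mD$ sends a triple
$(u,v,w)$ with $\alpha=\langle v,w\rangle\ne0$ to a triple $(u',v',w')$ for which
$$
u=v'*w',\qquad v=u',\qquad w=(u'+v')/\alpha,\qquad\alpha^2=\langle u',v'\rangle+2 .
$$
We deduce that $\dim\mathcal Z\le1$.

Put $Q(\bt)=4-t_1^2-t_2^2-t_3^2+t_1t_2t_3$. The computation of a Gram determinant shows that a
state $(a,b,c)$ of type $\bt$ satisfies $Q(\bt)=\det(a,b,c)^2$. Only finitely many level surfaces
of $Q$ contain a curve of $\mathcal Z$. We can thus choose $\Delta(U)$ such that, if
$\Delta_p>\Delta(U)$, then the ideal
$$
I=(F_1,F_2,F_3,\,Q-\Delta_p^2)\subset\mathbb Q[\bt]
$$
has finitely many zeros. Let $d$ be the finite dimension of $\mathbb Q[\bt]/I$ over $\mathbb Q$.

On types, $\mS$ acts as the classical Fibonacci trace map
$$
T(t_1,t_2,t_3)=(t_2,\ t_1t_2-t_3,\ t_1),
$$
whose inverse is also given by polynomials with integer coefficients. Let $\bt^{(\ell)}$ be the
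type of the state reached after $\mS^\ell$. The scalar products of $\bx_{\psi(i)}\wedge\bx_i$ with
the three points of that state are the numbers $\pm\Delta_pF_\nu(\bt^{(\ell)})$. Hence $g_i$
divides $\Delta_pG_\ell$, where $G_\ell$ is the greatest common divisor of the
$F_\nu(\bt^{(\ell)})$.

Fix $m\ge1$, and let $\phi$ be the first coordinate of $T^{-m}$. There is a non-zero polynomial
$M$ in one variable, of degree at most $d$, such that $M(\phi)$ lies in $I$. After clearing
denominators, we may assume that $M$ has integer coefficients and that $M(\phi)$ is a
$\Z[\bt]$-linear combination of $F_1,F_2,F_3$ and $Q-\Delta_p^2$. Evaluating at $\bt^{(\ell)}$, we
see that $G_\ell$ divides $M(t_1^{(\ell-m)})$. Here
$$
t_1^{(\ell-m)}=\langle\bx_{p+\ell-m-1},\bx_{p+\ell-m}\rangle
\asymp X_{p+\ell-m}/X_{p+\ell-m-1}
$$
tends to infinity with $\ell$, so $M(t_1^{(\ell-m)})\ne0$ for large $\ell$. Since
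$h_i\ge h_{p+\ell}$, Lemma \ref{fibo} gives
$$
\limsup_{\ell\to+\infty}\frac{\log g_i}{h_i}\le
\lim_{\ell\to+\infty}\frac{d\,h_{p+\ell-m}}{h_{p+\ell}}=d\gamma^{-m}.
$$
As $d$ does not depend on $m$, the lemma follows.
\end{proof}

\medskip

\noindent{\it Proof of Theorem \ref{joint}.}

\medskip

For $m\ge1$, apply Lemma \ref{tune} with $\eps=1/m$. Let $U_m$ be the word $U$ obtained for
$\beta'$, and let $V_m,k_m$ be the word $V$ and the integer $k$ obtained for $\beta$. Starting from
$(\bx_0,\bx_1,\bx_2)$, we execute successively, for $m=1,2,\ldots$, the words
$$
(\mD\mS)^{r_m}\ \mS^{\ell_m}\ U_m\mS\ \ \mS^{\ell'_m}\ V_m\mC^{k_m}\mS .
$$
The positive integers $r_m,\ell_m,\ell'_m$ are chosen in this order. Each factor $\mD\mS$
multiplies the absolute value of the determinant of the state by at least $3$. We take $r_m$ so
large that this absolute value exceeds $\Delta(U_m)$. Next, we take $\ell_m$ so large that $\rho_i$
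is within $1/m$ of the model ratio at each step of $U_m\mS$, and that $\rho_i-\rho'_i\le1/m$ at its
last step. This is possible by Lemma \ref{gcd}. Finally, we take $\ell'_m$ so large that $\rho_i$
is within $1/m$ of the model ratio at each step of $V_m\mC^{k_m}\mS$.

This defines a regular function $\psi$. We sort its steps into three classes, and let $m$ tend to
infinity.

At the last step of $U_m\mS$, both $\rho_i$ and $\rho'_i$ tend to $\beta'$.

Consider next the steps $i$ which immediately follow a move $\mC$. For a given $m$, they all have
the same value $\psi(i)=j$, and $\rho_i=2-h_j/h_i+o(1)$. At the last of them $\rho_i$ tends to
$\beta$, so $\rho_i\le\beta+o(1)$ at all of them. Moreover,
$$
\bx_{i-3}=\bx_{i-4}*\bx_j,\qquad\bx_{i-1}=\bx_{i-2}*\bx_{i-4},\qquad
\bx_i=\bx_{i-1}*\bx_{i-3}.
$$
These relations give $h_i-h_j=4(h_{i-2}-h_{i-4})+O(1)$. By Lemma \ref{congr}, they also give
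$$
\bx_i\equiv\bx_{i-4}*\bx_{i-3}=\bx_j\pmod{\langle\bx_{i-4},\bx_{i-2}\rangle}.
$$
Hence $\log g_i\ge(h_i-h_j)/4+O(1)$, and
$$
\rho'_i\le1+\frac34\cdot\frac{h_i-h_j}{h_i}+o(1)\le\frac74+o(1).
$$

Each remaining step satisfies $i-\psi(i)\le3$ or is covered by Lemma \ref{tune} (2). Using
\eqref{short} in the first case, we get $\rho'_i\le\rho_i\le1.99+o(1)$.

Since $1.99\le\beta'\le\beta$, we conclude that $\limsup\rho_i=\beta$ and
$\limsup\rho'_i=\beta'$. By Theorem \ref{formula}, the number $\xi_\psi$ has the required
properties.\qed

\end{document}
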